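\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsfonts, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}
\usepackage[matrix, arrow, curve]{xy}

\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Jordan property without minimal models]{Jordan property for groups of bimeromorphic automorphisms without minimal models}
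\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $X$ be a compact K\"ahler manifold with pseudoeffective canonical class. We give a short proof that all finite groups of bimeromorphic automorphisms of $X$ embed into one group $\GL_N(\CC)$. This recovers Golota's theorem on the Jordan property, both for non-uniruled K\"ahler threefolds and for K\"ahler spaces with a quasi-minimal model. Neither the minimal model program nor the structure theory of automorphism groups is used.
\end{abstract}

\maketitle

\section{Introduction}

A group is called Jordan if its finite subgroups have normal abelian subgroups of uniformly bounded index. The basic example is $\GL_N(\CC)$. Since the work of Popov \cite{Pop11}, this property has been tested on many transformation groups. It holds for the automorphism group of a projective variety by Meng and Zhang \cite{MZ18}, and for that of a normal compact K\"ahler space by Kim \cite{Kim18}.

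For birational maps the answer depends on the variety. Zarhin \cite{Zar14} found that the property fails for the product of a line and an elliptic curve, while Prokhorov and Shramov \cite{PS14} established it for all non-uniruled projective varieties. In \cite{PS21} they turned to the group $\Bim(X)$ of bimeromorphic automorphisms of a compact K\"ahler threefold, and treated the case of nonnegative Kodaira dimension and positive irregularity. Golota then obtained the following result.

\begin{theorem}[{\cite[Theorems 1.2 and 5.2]{Gol21}}]\label{Golota}
Let $X$ be a compact K\"ahler space which either is non-uniruled of dimension $3$, or has a quasi-minimal model. Then $\Bim(X)$ is Jordan.
\end{theorem}

In dimension $3$ his proof starts from the pseudoeffectivity of the canonical class \cite{BDPP13, Bru06}. The minimal model program of H\"oring and Peternell \cite{HP16} then provides a singular model of $X$. Boucksom's divisorial Zariski decomposition \cite{Bou04} shows that $\Bim(X)$ acts on this model by pseudoautomorphisms. Those acting trivially on $H^2$ are biholomorphic, by an extension of Fujiki's criterion \cite{Fuj81} to singular spaces, and the theorems of Kim and Minkowski finish the argument. With the recent results of Ou \cite{Ou25}, Hacon and Xie \cite{HX26}, and Hacon and Wang \cite{HW26}, the same route is open in every dimension.

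In this note we keep only the first of these steps and Minkowski's theorem. We deduce Theorem~\ref{Golota} from the next statement, which is proved directly on the given manifold.

\begin{theorem}\label{Main}
Let $X$ be a compact K\"ahler manifold such that $K_X$ is pseudoeffective. Then there is a number $N$ such that every finite subgroup of $\Bim(X)$ embeds into $\GL_N(\CC)$. In particular, $\Bim(X)$ is Jordan.
\end{theorem}

The point is that the maps need not be made holomorphic: a bound on their degrees is enough. In Section~\ref{SecPsef} we find a representation of $\Bim(X)$ over $\QQ$ whose kernel $\Gamma$ has bounded degree, and an invariant measure $\mu$. In Section~\ref{SecDeg} we fix a smooth embedding $f \colon X \to \RR^m$ and observe that the degree of $g$ bounds the Laplacian of $f \circ g$. Hence the $\Gamma$-orbit of $f$ is relatively compact, and averaging produces faithful representations of bounded dimension inside $L^2(\mu)$. Besides the theorems of Jordan and Minkowski, the proof of Theorem~\ref{Main} needs only resolution of singularities and textbook facts on positive currents and Sobolev functions.

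Several ideas are borrowed. The reduction by Minkowski's theorem is the one in \cite{PS14, Gol21}. Lemma~\ref{Contracted} is a form of the principle that contracted divisors lie in the fixed part of $K_X$; compare \cite[Lemma 3.4]{Ha87}, \cite[Lemma 4.3]{Kol89} and \cite[Proposition 4.2]{Gol21}. Actions by pseudoautomorphisms on open subsets are studied in \cite{CC19}. The measure $\mu$ is a simplified version of Tsuji's canonical volume form \cite{Tsu07}, whose invariance under pseudoautomorphisms is proved in \cite{FT26}. The two averaging arguments are modelled on the usual proofs of the Peter--Weyl theorem and of Newman's theorem \cite{New31}.

\section{Generalities on finite linear groups}

\begin{definition}[\cite{Pop11}] A group $\Gamma$ is {\em Jordan} if, for some number $J$, each finite subgroup $G \subset \Gamma$ contains a normal abelian subgroup of index at most $J$ in $G$.
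\end{definition}

We use two classical theorems; see \cite[Theorem 36.13]{CR62} and \cite[Theorem 1]{Ser07}.

\begin{theorem}[Jordan]\label{Jordan} For every $N$ the group $\GL_N(\CC)$ is Jordan.
\end{theorem}

\begin{theorem}[Minkowski]\label{Minkowski} For every $r$ there is a number $M(r)$ such that $|G| \leqslant M(r)$ for all finite subgroups $G \subset \GL_r(\QQ)$.
\end{theorem}

Our representations will come from the following elementary lemma.

\begin{lemma}\label{Hilbert} Let a group $\Gamma$ act by orthogonal operators on a real Hilbert space. Let $v$ be a vector with relatively compact orbit, and let $\varepsilon > 0$. Then there is a number $d$ such that every finite subgroup $G \subset \Gamma$ has a real representation of dimension at most $d$ whose kernel lies in $\{g \mid \|gv - v\| \leqslant \varepsilon\}$.
\end{lemma}

\begin{proof} Choose a finite-dimensional subspace $L$ such that the orbit lies within distance $\varepsilon/4$ of $L$. Let $P$ be the orthogonal projection onto $L$, and set $A = |G|^{-1}\sum_{g \in G} g^{-1}Pg$. This is a self-adjoint operator of finite rank commuting with $G$, and
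$$0 \leqslant A \leqslant 1, \qquad \operatorname{tr} A = \dim L, \qquad \langle (1-A)v, v\rangle = \frac{1}{|G|}\sum_{g \in G}\|(1-P)gv\|^2 \leqslant \frac{\varepsilon^2}{16}.$$
Let $E$ be the sum of the eigenspaces of $A$ with eigenvalues at least $1/2$. It is $G$-invariant and has dimension at most $d = 2\dim L$. The component $v'$ of $v$ orthogonal to $E$ satisfies $\frac12\|v'\|^2 \leqslant \langle (1-A)v, v\rangle$, so $\|v'\| \leqslant \varepsilon/2$. If $g \in G$ acts trivially on $E$, then $\|gv - v\| = \|gv' - v'\| \leqslant \varepsilon$.
\end{proof}

\section{Compact K\"ahler manifolds with pseudoeffective canonical class}\label{SecPsef}

In this section and the next, $(X, \omega)$ is a connected compact K\"ahler manifold of dimension $n \geqslant 1$. We assume that $K_X$ is {\em pseudoeffective}, that is, its class contains a closed positive $(1,1)$-current $\Theta$.

We write $\{T\}$ for the class in $H^2(X, \RR)$ of a closed current $T$, and $[D]$ for the current of integration over a divisor $D$. The following facts can be found in \cite[Chapter III]{Dem12}.
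\begin{itemize}
\item A closed $(1,1)$-current of order zero supported on a proper analytic subset is a linear combination of the currents $[D]$, where $D$ runs over the divisorial components of this subset (the support theorem).
\item The part of a closed positive $(1,1)$-current $T$ carried by a prime divisor $D$ equals $\nu(T, D)[D]$, where $\nu(T, D) \geqslant 0$ is the generic Lelong number. Thus $T \geqslant \sum_D \nu(T, D)[D]$.
\item The points where the Lelong number of $T$ is at least $1$ form a proper analytic subset (Siu's theorem). So on a compact manifold $\nu(T, D) \geqslant 1$ for finitely many $D$ only.
\end{itemize}
Along a bimeromorphic morphism of compact manifolds, closed positive $(1,1)$-currents can be pushed forward, and pulled back by means of local potentials. Both operations agree with those on cohomology.

For $g \in \Bim(X)$, resolving the singularities of the graph gives a compact K\"ahler manifold $Y$ with bimeromorphic morphisms $p$ and $q$:
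\begin{equation}\label{Diagram}
\xymatrix{
& Y \ar[dl]_{p} \ar[dr]^{q}\\
X \ar@{-->}[rr]^{g} && X
}
\end{equation}
The indeterminacy set $\Ind(g)$ has codimension at least $2$. A prime divisor on $X$ is {\em contracted} by $g$ if its strict transform under $p$ is $q$-exceptional.

\begin{definition} We set $g^*\omega = p_*q^*\omega$. The {\em degree} of $g$ is the number $\deg g = \int_X g^*\omega \wedge \omega^{n-1}$.
\end{definition}

The current $g^*\omega$ is closed and positive. Outside $\Ind(g)$ it is the usual smooth pullback, so $\nu(g^*\omega, D) = 0$ for every prime divisor $D$.

\begin{lemma}\label{Contracted} Let $D$ be a prime divisor contracted by some $g \in \Bim(X)$. Then there is a linear form $\ell$ on $H^2(X, \RR)$ such that $\ell(K_X) \geqslant 1$, and $\nu(T, D) \geqslant \ell(\{T\})$ for every closed positive $(1,1)$-current $T$.
\end{lemma}

\begin{proof} Let $F_1, \ldots, F_k$ be the $q$-exceptional prime divisors in \eqref{Diagram}, where $F_1$ is the strict transform of $D$. Their classes are linearly independent modulo $q^*H^2(X, \RR)$. Indeed, if $\sum b_j\{F_j\} = q^*\alpha$, then applying $q_*$ gives $\alpha = 0$, so $\sum b_j[F_j] = i\partial\bar\partial u$ for an integrable function $u$. Viewed on $X$, this function is pluriharmonic outside an analytic set of codimension at least $2$. It therefore extends pluriharmonically and is constant, so all $b_j$ vanish.

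Hence there is a linear form $\lambda$ on $H^2(Y, \RR)$ which equals $1$ on $F_1$ and vanishes on $F_2, \ldots, F_k$ and on $q^*H^2(X, \RR)$. If $S$ is a closed positive $(1,1)$-current on $Y$, then $S = q^*q_*S + \sum b_j[F_j]$ by the support theorem. Since $q^*q_*S$ is positive, we get
\begin{equation}\label{Lambda}
\lambda(\{S\}) = b_1 \leqslant \nu(S, F_1).
\end{equation}
Set $\ell = \lambda \circ p^*$. Then $\ell(\{T\}) \leqslant \nu(p^*T, F_1) = \nu(T, D)$. Next, write $p^*K_X + R_p = K_Y = q^*K_X + R_q$, where $R_p$ and $R_q$ are the ramification divisors. The divisor $R_q$ is a combination of all the $F_j$ with positive integer coefficients, so $\lambda(R_q) \geqslant 1$. The effective divisor $R_p$ does not contain $F_1$, so $\lambda(R_p) \leqslant 0$ by \eqref{Lambda}. Thus $\ell(K_X) = \lambda(R_q) - \lambda(R_p) \geqslant 1$.
\end{proof}

\begin{proposition}\label{Degree} There is a homomorphism $\Bim(X) \to \GL_r(\QQ)$, for some $r$, such that the degree is bounded on its kernel $\Gamma$.
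\end{proposition}

\begin{proof} By Lemma~\ref{Contracted}, a prime divisor $D$ contracted by some element of $\Bim(X)$ has $\nu(\Theta, D) \geqslant 1$. So there are only finitely many such divisors, say $D_1, \ldots, D_s$. Let $\ell_1, \ldots, \ell_s$ be the corresponding linear forms, and set
$$\nu_i = \nu(\Theta, D_i) \geqslant 1, \qquad Z = D_1 \cup \ldots \cup D_s, \qquad U = X \setminus Z.$$

An element $g \in \Bim(X)$ maps each prime divisor $D \not\subset Z$ onto a prime divisor $g(D)$. Moreover $g(D) \not\subset Z$, for if $h$ contracted $g(D)$ then $hg$ would contract $D$. The same is true for $g^{-1}$. Put $B = \Exc(p) \cup \Exc(q) \cup p^{-1}(Z) \cup q^{-1}(Z)$. Then $g$ restricts to an isomorphism $X \setminus p(B) \to X \setminus q(B)$ of open subsets of $U$, and we have just seen that their complements in $U$ have codimension at least $2$. Removing an analytic subset of codimension at least $2$ from a manifold does not change $H^2$. Hence $g \mapsto (g^{-1})^*$ is a representation of $\Bim(X)$ on $H^2(U, \QQ)$; let $\Gamma$ be its kernel. The exact sequence
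$$H_{2n-2}(Z) \to H^2(X) \to H^2(U) \to H_{2n-3}(Z)$$
shows that $H^2(U, \QQ)$ is finite-dimensional, and that the kernel of the restriction to $U$ is spanned by the classes $\{D_i\}$.

Thus for $g \in \Gamma$ we have $\{g^*\omega\} = \{\omega\} + \sum a_i\{D_i\}$ with $a_i \in \RR$. Let $t$ be the least nonnegative number such that $t\nu_i \geqslant a_i$ for all $i$. Then $t\Theta \geqslant \sum a_i[D_i]$, so the closed current
$$T = g^*\omega + t\Theta - \sum_i a_i[D_i]$$
satisfies $T \geqslant g^*\omega \geqslant 0$ and $\{T\} = \{\omega\} + tK_X$. If $t > 0$, then $t\nu_i = a_i$ for some $i$, and Lemma~\ref{Contracted} gives
$$0 = \nu(T, D_i) \geqslant \ell_i(\{\omega\}) + t\,\ell_i(K_X) \geqslant \ell_i(\{\omega\}) + t.$$
So in any case $0 \leqslant t \leqslant \sum_i |\ell_i(\{\omega\})|$. Therefore $\deg g \leqslant (\{\omega\} + tK_X)\cdot\{\omega\}^{n-1}$ is bounded independently of $g \in \Gamma$.
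\end{proof}

A bimeromorphic map is an isomorphism between open sets of full measure. So $\Bim(X)$ acts on functions defined almost everywhere, and on measures absolutely continuous with respect to $\omega^n$.

\begin{lemma}\label{Measure} There is a $\Bim(X)$-invariant probability measure $\mu$ on $X$ with the same null sets as $\omega^n$.
\end{lemma}

\begin{proof} The current $\Theta$ is the curvature of a singular metric on $K_X$. The inverse of this metric is a finite measure $\mu_0$ whose density in any coordinate chart is $e^{\varphi}$, with $\varphi \not\equiv -\infty$ plurisubharmonic. In particular, the density is positive almost everywhere.

For $g \in \Bim(X)$ the measure $g^*\mu_0$ has the same total mass as $\mu_0$. Its density $e^{\varphi \circ g}|\mathrm{Jac}\, g|^2$ in a chart is plurisubharmonic outside $\Ind(g)$, and hence extends plurisubharmonically across this set of codimension at least $2$. The mean value inequality, applied in a fixed finite atlas, gives $g^*\mu_0 \leqslant C\omega^n$ with $C$ independent of $g$. Let $\mu$ be the smallest measure dominating all the $g^*\mu_0$. Then $\mu_0 \leqslant \mu \leqslant C\omega^n$, and $\mu$ is invariant because $\Bim(X)$ permutes the measures $g^*\mu_0$. It remains to divide $\mu$ by its mass.
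\end{proof}

\section{Bimeromorphic maps of bounded degree}\label{SecDeg}

Let $W^{1,1}$ be the space of integrable functions with integrable gradient. We recall two standard facts about it, together with the reasons for them.

\begin{proposition}\label{Sobolev} Let $M$ be a compact connected Riemannian manifold.
\begin{enumerate}
\item A uniformly bounded family of functions on $M$, whose distributional Laplacians are measures of uniformly bounded total variation, is relatively compact in $W^{1,1}$.
\item If $u_j \to 0$ in $W^{1,1}$ and $\delta > 0$, then there are measurable sets $A_j \subset M$ such that $\vol(M \setminus A_j) \to 0$ and $u_j$ is $\delta$-Lipschitz on $A_j$.
\end{enumerate}
\end{proposition}

\begin{proof} (1) Take $\dim M < a < \infty$ and $1/a + 1/b = 1$. The Sobolev embedding $W^{1,a} \subset C^0$ is compact, so by duality bounded sets of measures are relatively compact in $W^{-1,b}$. Apply to the measures $u - \Delta u$ the bounded operator $(1 - \Delta)^{-1} \colon W^{-1,b} \to W^{1,b} \subset W^{1,1}$ (see \cite[Chapter 13]{Tay11}).

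(2) This is the Lipschitz truncation of \cite{AF84}. Let $w_j$ be the Hardy--Littlewood maximal function of $|\nabla u_j|$. For $x, y$ outside a null set and $t > 0$ one has
$$|u_j(x) - u_j(y)| \leqslant C\dist(x, y)\,(w_j(x) + w_j(y)), \qquad \vol\{w_j > t\} \leqslant Ct^{-1}\|\nabla u_j\|_{L^1},$$
where $C$ depends only on $M$ (see \cite[Theorems 3.2 and 14.13]{HK00}). Take for $A_j$ the set $\{w_j \leqslant \delta/(2C)\}$ with this null set removed.
\end{proof}

Let $\Gamma$ and $\mu$ be as in Proposition~\ref{Degree} and Lemma~\ref{Measure}. The group $\Gamma$ acts orthogonally on the Hilbert space $L^2(\mu)$ of $\RR^m$-valued functions by $u \mapsto u \circ g^{-1}$. Fix a smooth embedding $f \colon X \to \RR^m$, rescaled so that
\begin{equation}\label{Embedding}
|f(x) - f(y)| \geqslant \dist(x, y) \quad \text{for all } x, y \in X.
\end{equation}

\begin{lemma}\label{Compact} The orbit $\{f \circ g \mid g \in \Gamma\}$ is relatively compact in $W^{1,1}$ and in $L^2(\mu)$. If $g_j \in \Gamma$ and $f \circ g_j \to f$ in $L^2(\mu)$, then $f \circ g_j \to f$ in $W^{1,1}$.
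\end{lemma}

\begin{proof} Let $u$ be a component of $f$, and choose $C$ with $-C\omega \leqslant i\partial\bar\partial u \leqslant C\omega$. For a diagram \eqref{Diagram}, the operator $p_*q^*$ from smooth forms to currents preserves positivity, commutes with $i\partial\bar\partial$, and sends $u$ to $u \circ g$. Therefore
$$-Cg^*\omega \leqslant i\partial\bar\partial(u \circ g) \leqslant Cg^*\omega$$
on all of $X$. Multiplying by $\omega^{n-1}$, we see that $\Delta(u \circ g)$ is a measure of total variation at most $C'\deg g$, with $C'$ independent of $g$. By Propositions~\ref{Degree} and~\ref{Sobolev}(1), every sequence in the orbit has a subsequence converging in $W^{1,1}$ and almost everywhere. By dominated convergence, this subsequence has the same limit in $L^2(\mu)$. Both assertions follow, since $\mu$ and $\omega^n$ have the same null sets.
\end{proof}

\begin{lemma}\label{Small} There is $\varepsilon > 0$ such that any finite subgroup $H \subset \Gamma$ with $\|f \circ h - f\|_{L^2(\mu)} \leqslant \varepsilon$ for all $h \in H$ is trivial.
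\end{lemma}

\begin{proof} Otherwise, for each $j$ there is a nontrivial finite subgroup $H_j$ satisfying this condition with $\varepsilon = 1/j$. By Lemma~\ref{Compact} we have $\max_{h \in H_j}\|f \circ h - f\|_{W^{1,1}} \to 0$. So the $H_j$-invariant maps
$$f_j = \frac{1}{|H_j|}\sum_{h \in H_j} f \circ h$$
converge to $f$ in $W^{1,1}$. Apply Proposition~\ref{Sobolev}(2) to the components of $f_j - f$. Since $\mu$ is absolutely continuous, for large $j$ we obtain a set $A$ with $\mu(A) > 1/2$ on which $f_j - f$ is $\frac12$-Lipschitz. By \eqref{Embedding}, the map $f_j$ is injective on $A$.

Let $h \in H_j$. As $h$ preserves $\mu$, the set $A \cap h^{-1}(A)$ has positive measure. For almost every $x$ in this set we have $f_j(h(x)) = f_j(x)$, and so $h(x) = x$. But the fixed points of $h$ form an analytic subset of the connected manifold $X \setminus \Ind(h)$. Hence $h = \mathrm{id}$, and $H_j$ is trivial, a contradiction.
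\end{proof}

\section{The main results}

\begin{proof}[Proof of Theorem~\ref{Main}] Take $\varepsilon$ from Lemma~\ref{Small}. By Lemma~\ref{Compact} we may apply Lemma~\ref{Hilbert} to the vector $f \in L^2(\mu)$, and by the choice of $\varepsilon$ the resulting representations are faithful. So there is $d \geqslant 1$ such that all finite subgroups of $\Gamma$ embed into $\GL_d(\RR)$.

Now let $G \subset \Bim(X)$ be finite. By Proposition~\ref{Degree} and Theorem~\ref{Minkowski}, the subgroup $G \cap \Gamma$ has index at most $M(r)$ in $G$. Inducing its faithful $d$-dimensional representation to $G$, we embed $G$ into $\GL_N(\CC)$ with $N = d\,M(r)$. The Jordan property follows from Theorem~\ref{Jordan}.
\end{proof}

As in \cite{Gol21}, K\"ahler spaces are reduced and irreducible. A {\em quasi-minimal model} of $X$ is a compact K\"ahler space $X'$ bimeromorphic to $X$, with terminal $\QQ$-factorial singularities, such that $K_{X'}$ is modified nef. The last condition means that $K_{X'}$ lies in the closed cone generated by the direct images of K\"ahler classes under bimeromorphic morphisms.

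\begin{proof}[Proof of Theorem~\ref{Golota}] A compact K\"ahler space has a resolution which is a compact K\"ahler manifold, and bimeromorphic spaces have isomorphic groups $\Bim$. By Theorem~\ref{Main}, it is enough to find a smooth K\"ahler model of $X$ with pseudoeffective canonical class.

If $X$ is non-uniruled of dimension $3$, any K\"ahler resolution will do. Indeed, a smooth non-uniruled compact K\"ahler threefold has pseudoeffective canonical class, by \cite[Theorem 2.6]{BDPP13} if it is projective and by \cite{Bru06} if it is not.

If $X'$ is a quasi-minimal model of $X$, take a K\"ahler resolution $\pi \colon \widetilde{X} \to X'$. The class $K_{X'}$ is a limit of pseudoeffective classes, so $\pi^*K_{X'}$ is pseudoeffective. Since $X'$ is terminal, $K_{\widetilde{X}} - \pi^*K_{X'}$ is the class of an effective $\QQ$-divisor. Hence $K_{\widetilde{X}}$ is pseudoeffective.
\end{proof}

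\begin{remark} The group $\Gamma$ need not lie in $\Aut(X)$. If $X$ is the blow-up of a point on a complex torus of dimension at least $2$, then $\Gamma$ contains all translations, and each nontrivial one contracts the exceptional divisor.
\end{remark}

\begin{remark} By \cite[Theorem 1.1]{Ou25}, a compact K\"ahler manifold of any dimension is non-uniruled exactly when its canonical class is pseudoeffective. With this result in place of \cite{BDPP13, Bru06}, Theorem~\ref{Main} shows that $\Bim(X)$ is Jordan for every non-uniruled compact K\"ahler space $X$, again without minimal models.
\end{remark}

\begin{thebibliography}{BDPP13}

\bibitem[AF84]{AF84}
E. Acerbi and N. Fusco.
\newblock Semicontinuity problems in the calculus of variations.
\newblock {\em Arch. Rational Mech. Anal.} 86 (1984), 125--145.

\bibitem[Bou04]{Bou04}
S. Boucksom.
\newblock Divisorial Zariski decompositions on compact complex manifolds.
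\newblock {\em Ann. Sci. \'Ecole Norm. Sup.} (4) 37 (2004), 45--76.

\bibitem[BDPP13]{BDPP13}
S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell.
\newblock The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension.
\newblock {\em J. Algebraic Geom.} 22 (2013), 201--248.

\bibitem[Bru06]{Bru06}
M. Brunella.
\newblock A positivity property for foliations on compact K\"ahler manifolds.
\newblock {\em Internat. J. Math.} 17 (2006), 35--43.

\bibitem[CC19]{CC19}
S. Cantat and Y. de Cornulier.
\newblock Commensurating actions of birational groups and groups of pseudo-automorphisms.
\newblock arXiv:1704.02043.

\bibitem[CR62]{CR62}
C. W. Curtis and I. Reiner.
\newblock Representation Theory of Finite Groups and Associative Algebras.
\newblock Wiley, New York, 1962.

\bibitem[Dem12]{Dem12}
J.-P. Demailly.
\newblock Complex Analytic and Differential Geometry.
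\newblock Online book, Institut Fourier, Grenoble, 2012.

\bibitem[FT26]{FT26}
S. Filip and V. Tosatti.
\newblock Universal affine bundles for compact complex manifolds.
\newblock arXiv:2607.05341.

\bibitem[Fuj81]{Fuj81}
A. Fujiki.
\newblock A theorem on bimeromorphic maps of K\"ahler manifolds and its applications.
\newblock {\em Publ. Res. Inst. Math. Sci.} 17 (1981), 735--754.

\bibitem[Gol21]{Gol21}
A. Golota.
\newblock Jordan property for groups of bimeromorphic automorphisms of compact K\"ahler threefolds.
\newblock arXiv:2112.02673.

\bibitem[HW26]{HW26}
C. Hacon and P. Wang.
\newblock Termination of the K\"ahler MMP with scaling.
\newblock arXiv:2611.29683.

\bibitem[HX26]{HX26}
C. Hacon and L. Xie.
\newblock On the K\"ahler MMP and the transcendental base-point-free theorem.
\newblock arXiv:2607.24986.

\bibitem[HK00]{HK00}
P. Haj\l{}asz and P. Koskela.
\newblock Sobolev met Poincar\'e.
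\newblock {\em Mem. Amer. Math. Soc.} 145 (2000), no. 688.

\bibitem[Ha87]{Ha87}
M. Hanamura.
\newblock On the birational automorphism groups of algebraic varieties.
\newblock {\em Compositio Math.} 63 (1987), 123--142.

\bibitem[HP16]{HP16}
A. H\"oring and T. Peternell.
\newblock Minimal models for K\"ahler threefolds.
\newblock {\em Invent. Math.} 203 (2016), 217--264.

\bibitem[Kim18]{Kim18}
J. H. Kim.
\newblock Jordan property and automorphism groups of normal compact K\"ahler varieties.
\newblock {\em Commun. Contemp. Math.} 20 (2018), 1750024.

\bibitem[Kol89]{Kol89}
J. Koll\'ar.
\newblock Flops.
\newblock {\em Nagoya Math. J.} 113 (1989), 15--36.

\bibitem[MZ18]{MZ18}
S. Meng and D.-Q. Zhang.
\newblock Jordan property for non-linear algebraic groups and projective varieties.
\newblock {\em Amer. J. Math.} 140 (2018), 1133--1145.

\bibitem[New31]{New31}
M. H. A. Newman.
\newblock A theorem on periodic transformations of spaces.
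\newblock {\em Quart. J. Math.} 2 (1931), 1--8.

\bibitem[Ou25]{Ou25}
W. Ou.
\newblock A characterization of uniruled compact K\"ahler manifolds.
\newblock arXiv:2501.18088.

\bibitem[Pop11]{Pop11}
V. L. Popov.
\newblock On the Makar-Limanov, Derksen invariants, and finite automorphism groups of algebraic varieties.
\newblock In {\em Affine Algebraic Geometry}, CRM Proc. Lecture Notes 54 (2011), 289--311.

\bibitem[PS14]{PS14}
Yu. Prokhorov and C. Shramov.
\newblock Jordan property for groups of birational selfmaps.
\newblock {\em Compositio Math.} 150 (2014), 2054--2072.

\bibitem[PS21]{PS21}
Yu. Prokhorov and C. Shramov.
\newblock Finite groups of bimeromorphic selfmaps of non-uniruled K\"ahler threefolds.
\newblock arXiv:2110.05825.

\bibitem[Ser07]{Ser07}
J.-P. Serre.
\newblock Bounds for the orders of the finite subgroups of $G(k)$.
\newblock In {\em Group Representation Theory}, EPFL Press, Lausanne, 2007, 405--450.

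\bibitem[Tay11]{Tay11}
M. E. Taylor.
\newblock Partial Differential Equations III: Nonlinear Equations.
\newblock Second edition, Springer, New York, 2011.

\bibitem[Tsu07]{Tsu07}
H. Tsuji.
\newblock Canonical volume forms on compact K\"ahler manifolds.
\newblock arXiv:0707.0111.

\bibitem[Zar14]{Zar14}
Yu. Zarhin.
\newblock Theta groups and products of abelian and rational varieties.
\newblock {\em Proc. Edinb. Math. Soc.} (2) 57 (2014), 299--304.

\end{thebibliography}
\end{document}
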